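\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fp}{\mathfrak p}\newcommand{\fP}{\mathfrak P}
\newcommand{\cK}{\mathcal K}\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\ord}{ord}
\newcommand{\no}[1]{\par\medskip #1.\ }

\begin{document}
\title{On the inertia invariants of the $p$-adic Tate module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be an absolutely simple abelian variety over a number field $k$, with good
reduction at a place $v\mid p$. We prove that the connected--\'etale sequence of a
component $V_\fp(J)$ of the Tate module does not split over the inertia group unless
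one of its ends is zero. This was known for varieties with real multiplication (Hida,
Zhao). If $J$ is not of type IV and the Frobenius eigenvalues have the least possible
multiplicity, then $J$ has only finitely many $p$-power torsion points over the maximal
unramified extension of $k_v$.
\end{abstract}
\maketitle

\section*{Introduction}

\no{0.1} Consider an abelian variety $J$ over a number field $k$ with good reduction
$J_v$ at a place $v\mid p$. Its rational Tate module $V=V_p(J)$ lies in the
connected--\'etale sequence
\[
0\to V^0\to V\to V^{et}\to0,\qquad V^{et}=V_p(J_v).\tag{0.1.1}
\]
The inertia group $I_v$ acts trivially on $V^{et}$ and fixes no nonzero vector of
$V^0$. So $V^{I_v}$ embeds in $V^{et}$. It is all of $V^{et}$ exactly when (0.1.1)
splits over $I_v$, and it is zero exactly when $J(k_v^{ur})[p^\infty]$ is finite.

Suppose that $J$ is absolutely simple and that all its endomorphisms are defined over
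$k$. Let $Z$ be the centre of $\End^0(J)$. Then (0.1.1) is the direct sum of sequences
\[
0\to V_\fp^0\to V_\fp\to V_\fp^{et}\to0\tag{0.1.2}
\]
indexed by the primes $\fp\mid p$ of $Z$. If $Z$ is totally real, then
$V_\fp\simeq V_\fp^*(1)$, and so $V_\fp^0\ne0$.

\no{0.2} \textbf{Greenberg's question} \cite[Question 1]{GV}. \emph{If the $p$-adic
representation of an ordinary newform of weight at least $2$ splits locally at $p$,
does the form have complex multiplication?}

In weight $2$ this asks whether (0.1.2) can split, a question which makes sense for
every $J$. If $J_v$ is ordinary and \emph{all} the sequences (0.1.2) split, then $J$ is
isogenous to the Serre--Tate canonical lift and has complex multiplication. The
splitting of a single component does not lift any endomorphism, and this argument
fails.

\no{0.3} \textbf{Hida--Zhao theorem} \cite{Hi}, \cite[Theorem 4]{Zh}. \emph{Let $A$ be
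an abelian variety over $k$ with good reduction at $v$, with multiplication by a totally
real field $F$ of degree $\dim A$, and without complex multiplication over
$\overline k$. If $\mathfrak q\mid p$ is a prime of $F$ at which $A_v$ is ordinary, then
$V_{\mathfrak q}(A)$ is an indecomposable $I_v$-module.}

\no{0.4} The proofs of 0.3 use Hilbert modular varieties and concern representations of
rank two. In higher rank there are two problems: whether (0.1.2) splits, and whether
$V_\fp$ has any inertia invariants at all. The condition $V^{I_v}=0$ is the hypothesis
under which Iovita, Morrow and Zaharescu \cite{IMZ} prove the injectivity of Fontaine's
integral and obtain a $p$-adic uniformization.

Let $\pi$ be the Frobenius endomorphism of $J_v$, let $Z[\pi]$ be the algebra generated
by $Z$ and $\pi$ in $\End^0(J_v)$, and write $[\End^0(J):Z]=\delta^2$. Our main result
has no restriction on the dimension, the endomorphism algebra or the Newton polygon.

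\no{0.5} \textbf{Theorem.} \emph{Let $J$ be an absolutely simple abelian variety over a
number field $k$, with $\End(J)=\End(J\otimes\overline k)$ and with good reduction at
$v\mid p$. Let $\fp\mid p$ be a prime of $Z$ such that $V_\fp^0\ne0$.}

1) \emph{If $V_\fp^{et}\ne0$, then \textup{(0.1.2)} does not split over $I_v$.}

2) \emph{If $\delta\cdot\dim_\Q Z[\pi]=2\dim J$, then $V_\fp^{I_v}=0$.}

3) \emph{If the $l$-adic algebraic monodromy groups of $J$ are connected, then the
equality in \textup{2)} holds for a set of places $v$ of density $1$.}

Part 1) contains 0.3, since $A$ is geometrically a power of a simple variety up to
isogeny. For $\End(J)=\Z$ the equality in 2) says that the eigenvalues of $\pi$ are
distinct. Without it we show only that no isotypic component of $V_\fp^{et}$ under
$Z[\pi]\otimes\Q_p$ lifts to $V^{I_v}$ in its entirety. We say nothing about forms of
weight greater than $2$. Applying 2) and 3) to the simple factors gives the following.

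\no{0.6} \textbf{Corollary.} \emph{Let $J$ be an abelian variety over $k$ with connected
$l$-adic monodromy groups and without factors of type \textup{IV}. Then
$J(k_v^{ur})[p^\infty]$ is finite for a set of places $v$ of density $1$, where $p$ is
the residue characteristic of $v$.}

\no{0.7} An unramified piece of $V$ puts a Frobenius eigenvector inside the Hodge
filtration (\S1). As in Hida's work, we let isogenies of the special fibre act on its
deformations. We do so after adding many copies of a CM variety. The eigenvector then
forces many isogenous points of a unitary moduli space to lie on common $p$-adic leaves
of an algebraic foliation (\S\S2, 3). An auxiliary polynomial, constructed and
extrapolated as in the methods of Schneider--Lang and Baker, shows that this is
impossible (\S4).

\section*{\S1. Frobenius eigenvectors and the Hodge filtration}

\no{1.1} Fix an embedding $\Qb\subset\Qb_p$ inducing $v$. For an abelian variety $X$
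over $\Qb$ with good reduction $X_0$ over $\overline{\mathbb F}_p$, put
$M(X)=H_1^{dR}(X)\otimes\Qb_p$. Let $\Fil(X)$ be the kernel of
$M(X)\to\Lie(X)\otimes\Qb_p$. By \cite{BO}, elements of $\Hom^0(X_0,Y_0)$ act as linear
maps $M(X)\to M(Y)$. When a number field acts, a subscript $\sigma$ denotes the
eigenspace of its embedding $\sigma$ in $\Qb$.

Let $L$ be a CM field with maximal real subfield $L^+$. An \emph{$L$-variety} is such an
$X$ with an action of $O_L$ and a polarization whose Rosati involution $\dagger$ induces
complex conjugation on $L$. Its \emph{rank} is $2\dim X/[L:\Q]$.

\no{1.2} \textbf{Theorem.} \emph{Let $A$ and $C$ be $L$-varieties, with $C$ of rank $1$.
Let $f:C_0\to A_0$ be a nonzero $O_L$-linear homomorphism such that $uf\ne0$ for all
nonzero $u\in\End_L^0(A)$. If $\Lie(C)_\sigma=0$ and $f(M(C)_\sigma)\subset\Fil(A)$, then
$\Lie(A)_\sigma=0$.}

The proof occupies \S\S2--4. First we deduce Theorem 0.5.

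\no{1.3} \textbf{Proposition.} \emph{Let $J$ be as in \textup{0.5}. Consider a character
$Z[\pi]\to\Qb$ which restricts to $\iota$ on $Z$ and sends $\pi$ to a $p$-adic unit
$\alpha$. If its eigenspace in $M(J)$ lies in $\Fil(J)$, then $\Lie(J)_\iota=0$.}

\emph{Proof.} By \cite[Th\'eor\`eme 2]{Ta} there is an isogeny $C_0'\to J_0$, where $C'$
is a product of varieties with complex multiplication by CM fields. Choose a Galois CM
field $L\subset\Qb$ containing these fields, $\iota(Z)$ and $\alpha$. Let $\sigma$ be
the inclusion. We have $M(J\otimes O_L)_\sigma=M(J)$, compatibly with the filtrations.
The variety $C'\otimes O_L$ is isogenous to a product of $L$-varieties $C_i$ of rank
$1$. So we get maps $f_i:C_{i,0}\to(J\otimes O_L)_0$ such that the lines
$f_i(M(C_i)_\sigma)$ span $M(J)$.

Let $\varepsilon\in Z[\pi]\otimes L$ be the idempotent of our character. On $M(J)$ it
is the projector onto the eigenspace, which is nonzero. Choose $i$ with
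$\varepsilon f_i(M(C_i)_\sigma)\ne0$. Put $C=C_i$, and let $f$ be a nonzero multiple of
$\varepsilon f_i$ which is a homomorphism. Then $f(M(C)_\sigma)$ lies in the Hodge
filtration. Over a large finite field $f$ intertwines a power $\pi^a$ with the Frobenius
$\pi_C\in O_L$ of $C_0$. Hence $\sigma(\pi_C)=\alpha^a$ is a unit. The factor of
$C[p^\infty]$ at the prime induced by $\sigma$ is therefore \'etale, and
$\Lie(C)_\sigma=0$.

The map $f$ lands in the reduction of $A_\iota=J\otimes_{Z,\iota}L$. Let
$A\subset A_\iota$ be a minimal $L$-subvariety with this property. By minimality no
nonzero element of $\End_L^0(A)$ kills $f$, so $\Lie(A)_\sigma=0$ by 1.2. The algebra
$\End_L^0(A_\iota)=\End^0(J)\otimes_{Z,\iota}L$ is simple. Thus $A$ and $A_\iota$ are
isogenous to powers of one $L$-variety, and $\Lie(J)_\iota=\Lie(A_\iota)_\sigma=0$. This
proves Proposition 1.3.

\no{1.4} \emph{Proof of parts \textup{1)} and \textup{2)} of Theorem \textup{0.5}.} The
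algebra $Z[\pi]\otimes\Q_p$ is a product of fields $F_\fP$. Take $\fP$ over $\fp$ with
$V_\fP^{et}\ne0$. We claim that $V_\fP^{et}$ is not contained in the image of $V^{I_v}$.

Otherwise it lifts to a $Z$-stable unramified subrepresentation $U\subset V$. The
comparison theorem \cite{Fo} identifies $D_{cris}(V)\otimes\Qb_p$ with $M(J)$, the
subspace $\Fil^0$ with $\Fil(J)$, and the linear power of crystalline Frobenius with
$\pi^{-1}$. So $D_{cris}(U)\otimes\Qb_p$ lies in $\Fil(J)\cap M(J)_\fP$. Since $\pi$ is
a unit at $\fP$, the $\fP$-part of $J_v[p^\infty]$ is \'etale, and
$\dim M(J)_\fP=\dim V_\fP^{et}=\dim U$. Hence $M(J)_\fP\subset\Fil(J)$. Proposition 1.3
applies to every embedding of $F_\fP$, and gives $\Lie(J)_\iota=0$ for every $\iota$
inducing $\fp$. This contradicts $V_\fp^0\ne0$. The claim follows, and it implies 1).

Each eigenspace of $Z[\pi]$ in $M(J)$ is a nonzero module over the matrix algebra of
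size $\delta$. Under the hypothesis of 2) it therefore has dimension exactly $\delta$.
So a nonzero $V_\fP^{et}$ has dimension $\delta$ over $F_\fP$, and is a simple module
over $\End^0(J)\otimes_ZF_\fP$. The image of $V_\fp^{I_v}$ is stable under $\End^0(J)$
and $\pi$, hence is a sum of such components. By the claim it is zero.

\no{1.5} \emph{Proof of part \textup{3)}.} By Faltings \cite{Fa},
$V_l(J)\otimes\Qb_l=\bigoplus_\iota W_\iota^{\delta}$ with $W_\iota$ irreducible. These
modules are minuscule by Pink \cite[Corollary 5.11]{Pi}; for $Z=\Q$ and $l$ splitting
$\End^0(J)$ this is also Tankeev's theorem \cite[Theorem 0.6]{Tk}. So their weights have
multiplicity one. The elements with distinct eigenvalues on every $W_\iota$ thus form a
dense Zariski open subset of the connected monodromy group. By Chebotarev's theorem this
subset contains the Frobenius elements at a set of places of density $1$. At these
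places $Z[\pi]$ has $\sum\dim W_\iota=2\dim J/\delta$ characters, as required.

\section*{\S2. A foliation on a unitary moduli space}

\no{2.1} From now on we keep the hypotheses of 1.2 and suppose that
$\Lie(A)_\sigma\ne0$. Let $n$ be the rank of $A$. Put
\[
m=4n,\qquad B=A\times C^m,
\]
with the product polarization. Choose a full level structure on $B$ of level $n_0\ge3$
prime to $p$.

Consider the moduli scheme $\mathfrak S$ of abelian schemes of dimension $\dim B$ with
an $O_L$-action, a compatible polarization of the same degree as that of $B$, and a
level $n_0$ structure. It is finite over the corresponding Siegel moduli scheme, hence
quasi-projective (cf.\ \cite[\S5]{Ko}). Its special fibre may be singular.

Let $k$ now be a number field containing the conjugates of $L$, over which $A$, $C$,
their structures and the geometric components of the generic fibre $S$ of $\mathfrak S$
are defined, and over which $B$ has good reduction at $v$. We regard $\mathfrak S$ over
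the valuation ring of $k$ at $v$. We embed it in a projective space with coordinates
$X_i$ and Weil height $\mathrm h$. Let $R$ be the ring of integers of the completion of
$k_v^{ur}$. Implied constants below may depend on all the data fixed in \S2 and 3.1.

\no{2.2} The variety $S$ is smooth. For any CM type $\Phi\ni\sigma$, the
Kodaira--Spencer map identifies its tangent bundle with
$\bigoplus_{\tau\in\Phi}\Hom(\Fil_\tau,\Lie_\tau)$. Let $\cF$ be the kernel of the
projection to the summand $\tau=\sigma$. It consists of the vector fields along which
the Gauss--Manin connection preserves $\Fil_\sigma$, so it is closed under brackets. The
components with the signature of $B$ have a common dimension $d$. On them
\[
\operatorname{rank}\cF\le d-1,\tag{2.2.1}
\]
because $\Fil(B)_\sigma$ and $\Lie(B)_\sigma$ are both nonzero.

Cover $\mathfrak S$ by finitely many affine charts, on each of which some $X_i$ is
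invertible. On each chart choose generators $\xi$ of the coordinate ring, including the
ratios $X_j/X_i$. Choose also finitely many derivations generating $\cF$ on its generic
fibre. After scaling, they send each generator to a polynomial in $\xi$ with
coefficients in $O_k$.

Let $F$ be a form of degree $D$ with coefficients in $\Z$, and let $\|F\|$ be the sum of
their absolute values. For a word $\partial$ of length $j$ in the chosen derivations,
write $\partial F$ for $\partial(F/X_i^D)$. By induction on $j$ it is a polynomial in
$\xi$ over $O_k$ of degree $O(D+j)$, whose coefficients have total size at most
$\|F\|\cdot O(D+j)^j$ at each archimedean place. So for $j\le2D$ and an algebraic point
$x$ of the chart,
\[
\mathrm h(\partial F(x))\le\log\|F\|+O\bigl(D(1+\mathrm h(x)+\log D)\bigr).\tag{2.2.2}
\]
For real $t>0$ we say that $F$ \emph{vanishes to order $t$ along $\cF$} at $x$ if
$\partial F(x)=0$ for all words of length less than $t$. This is a condition on the
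restriction of $F$ to the formal leaf through $x$, so it does not depend on the chart.
It suffices to test ordered monomials in derivations which form a basis of $\cF$ at $x$.

\no{2.3} The element $f^\dagger f\in\End_L^0(C_0)=L$ is totally positive. Let $H$ be the
unitary group over $L^+$ of the definite Hermitian form
$\operatorname{diag}(f^\dagger f,1,\dots,1)$ on $L^{m+1}$. It acts on $B_0$ by
polarized $L$-linear quasi-isogenies: in the standard way on the image of
$f\times\mathrm{id}:C_0^{m+1}\to B_0$, and trivially on the orthogonal complement. The
stabilizer $H'$ of the first basis vector $e_0$ acts on $B$ itself.

Let $\mathfrak h$ be $p^c$ times the lattice of matrices in
$M_{m+1}(O_L\otimes\Z_p)$ which belong to the Lie algebra of $H$. The ring
$\End(B\otimes R/p^2)$ has finite index in $\End(B_0)$. So we can choose $c\ge2$ such
that $\mathfrak h$ acts through $p^2\End(B\otimes R/p^2)\otimes\Z_p$. For a basis
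$Y_1,\dots,Y_\nu$ of $\mathfrak h$, put
\[
\kappa(z)=\exp\Bigl(\sum z_iY_i\Bigr),\qquad \cK_h=\kappa(p^{h+1}\Z_p^\nu),\qquad
\cK=\cK_0,\qquad\cK'=\cK\cap H'.
\]
Then $\cK$ is a torsion-free compact open subgroup of $H(L^+\otimes\Q_p)$. The subgroups
$\cK_h$ are normal, and $\kappa$ matches their cosets with the classes of $p\Z_p^\nu$
modulo $p^{h+1}$. Using diagonal matrices we see that $\det\cK'=\det\cK$.

\no{2.4} Choose a prime $l$ which splits completely in $L$ and is prime to $pn_0$, to
$f^\dagger f$ and to the degree of the polarization. Fix $\lambda\mid l$ in $L$, and put
\[
T=\Hom(T_\lambda C,T_\lambda A),\qquad W=T\otimes\Q_l.
\]
The maps $f$ and $(f^\dagger f)^{-1}f^\dagger$ define $e\in T$ and $e^*\in T^*$ with
$e^*(e)=1$. Put $W'=\ker e^*$ and $T'=T\cap W'$. Put also $E=\Q_le\oplus\Q_l^m$ and
$E_0=\Z_le\oplus\Z_l^m$. We have
\[
\Hom(V_\lambda C,V_\lambda B)=W\oplus\Q_l^m=W'\oplus E.
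\]
At the prime of $L^+$ below $\lambda$ the group $H$ is $G=\GL(E)$, acting trivially on
$W'$.

Let $\Gamma$ consist of the elements of $H(L^+)\cap\cK$ which preserve the level
structure and the Tate modules of $B_0$ at all primes of $L$ not dividing
$p\lambda\bar\lambda$. Since $H$ is definite, $\Gamma$ is discrete and cocompact in $G$.
It is torsion-free. So it acts freely on the lattices of $E$, with finitely many orbits.
Fix representatives $E_1,\dots,E_w$ of these orbits.

A lattice $\Lambda\subset W\oplus\Q_l^m$ defines an $L$-variety $B_\Lambda$ with an
$l$-power quasi-isogeny to $B$. Its Tate module is $\Lambda\otimes T_\lambda C$ at
$\lambda$, the dual lattice at $\bar\lambda$, and that of $B$ elsewhere. We obtain a
point $x(\Lambda)\in S(\Qb)\cap\mathfrak S(R)$, and $gx(\Lambda)=x(g\Lambda)$ for
$g\in\Gal(\Qb/k)$. An isogeny changes the Faltings height by at most half the logarithm
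of its degree. The comparison of heights in \cite{Fa}, applied after Zarhin's trick,
gives
\[
\mathrm h(x(\Lambda))\ll1+a\quad\text{if}\quad
l^a(T\oplus\Z_l^m)\subset\Lambda\subset T\oplus\Z_l^m.\tag{2.4.1}
\]

\no{2.5} \textbf{Lemma.} \emph{There are $g_1,\dots,g_n\in\Gal(\Qb/k)$ such that the
forms $\varphi_i=e^*\circ g_i$ are a basis of $W^*$.}

\emph{Proof.} The common kernel of all $e^*\circ g$ is Galois stable. By \cite{Fa} it is
the image of some $u\in\End_L^0(A)\otimes_LL_\lambda$, and $e^*u=0$. The $L$-linear map
$\End_L^0(A)\to\Hom_L^0(A_0,C_0)$ given by $u\mapsto f^\dagger u$ is injective by the
hypothesis on $f$. The map $\Hom_L^0(A_0,C_0)\otimes_LL_\lambda\to W^*$ is injective as
well. So $u=0$, which proves Lemma 2.5.

\no{2.6} \textbf{Lemma.} \emph{Suppose that a chart contains the reduction of
$x(\Lambda)$. Then there is a morphism $\theta$ from
$\operatorname{Spf}R\langle z_1,\dots,z_\nu\rangle$ to this chart such that:}

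1) $\theta(0)=x(\Lambda)$;

2) \emph{on the generic fibre $\theta$ is tangent to $\cF$;}

3) \emph{if $\gamma\in\Gamma$, $z\in p\Z_p^\nu$ and $\kappa(z)\in\gamma\cK'$, then
$\theta(z)=x(\gamma^{-1}\Lambda)$.}

\emph{Proof.} The quasi-isogeny identifies $H_1^{dR}(B_\Lambda/R)$ with
$H_1^{dR}(B/R)$, together with the Hodge filtration $\Fil$. Over $R\langle z\rangle$ the
operator $\kappa(z)$ is $O_L$-linear, preserves the pairing, and is congruent to $1$
modulo $p^2$. By Grothendieck--Messing theory \cite{Me}, the filtration $\kappa(z)\Fil$
defines a lift of the constant family $B_\Lambda\otimes(R/p^2)[z]$ with all its
structures. Let $\theta$ be the classifying map. It is constant modulo $p^2$, so it lands
in the chart, and 1) is clear.

Each $Y_i$ maps $M(B)_\sigma$ into $f(M(C)_\sigma)\oplus M(C)_\sigma^m$. By the
hypotheses of 1.2 this space lies in $\Fil(B)_\sigma$. Hence
$\kappa(z)\Fil_\sigma=\Fil_\sigma$. The crystal of our family is constant, so this
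subbundle is horizontal. This is 2).

In 3), $\gamma$ is a prime-to-$p$ quasi-isogeny of $B\otimes R/p^2$. It induces an
isomorphism $B_{\gamma^{-1}\Lambda}\to B_\Lambda$ modulo $p^2$ which respects all
structures and carries $\Fil$ to $\gamma\Fil$. Since $\cK'$ preserves $\Fil$, we have
$\gamma\Fil=\kappa(z)\Fil$. So this isomorphism lifts to an isomorphism of
$B_{\gamma^{-1}\Lambda}$ with the fibre at $z$. This proves Lemma 2.6.

\section*{\S3. Isogenous points with the same reduction}

\no{3.1} Write $\ord_l\det\Gamma=b\Z$ with $b>0$. Choose $b'>0$ such that
$\lambda^{b'}=(\varpi)$ with $\varpi\equiv1\pmod{n_0}$. Multiplication by
$\varpi/\bar\varpi$ shows that
\[
x(l^{b'}\Lambda)=x(\Lambda).\tag{3.1.1}
\]
Put $N=(m+1)(n+m)bb'$. For an integer $s\ge0$ and $0\le i\le n$, define
\[
P_{s,i}=\{y\in W:\ \varphi_j(y)\in l^{N(s+1)}\Z_l\ (j\le i),\quad
\varphi_j(y)\in l^{Ns}\Z_l\ (j>i)\}.
\]
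Thus $P_{s,n}=P_{s+1,0}$. Fix $c_0$ such that all these lattices $P$ satisfy
\[
l^{Ns+c_0}T\subset P\subset l^{Ns-c_0}T.\tag{3.1.2}
\]
Two lattices $P,P'$ form an \emph{$s$-pair} if both satisfy (3.1.2), if
$P\cap W'=P'\cap W'$, and if $e^*(P)$ and $e^*(P')$ are generated by powers of $l^N$.
For example $g_iP_{s,i-1}$ and $g_iP_{s,i}$ form an $s$-pair.

From now on $s$ is large. For a lattice $P\subset T$ put $X(P)=\Hom(\Z_l^m,T/P)$. For
$\Psi\in X(P)$ put
\[
\Lambda_\Psi=\{(y,u)\in T\oplus\Z_l^m:\ y\equiv\Psi(u)\bmod P\}.
\]
Densities in $X(P)$ refer to the uniform probability measure. Let $h=h(s)$ be the least
integer with $p^h\ge s^8$.

\no{3.2} \textbf{Proposition.} \emph{Let $P,P'$ be an $s$-pair, and let
$\mathcal G\subset X(P)$ have density $\rho$. Call $\Psi'\in X(P')$ \emph{rich} if the set
\[
\bigcup\{\gamma\cK':\ \gamma\in\Gamma,\ \gamma\Lambda_\Psi=\Lambda_{\Psi'}
\text{ for some }\Psi\in\mathcal G\}
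\]
meets a proportion at least $s^{-2}$ of the cosets of $\cK_h$ in $\cK$. For $s$ larger
than a constant, the rich elements have density at least $\rho-3s^{-2}$.}

We prove this in 3.6. Put $\Omega=\Gamma\backslash(G\times\cK)$, with its invariant
probability measure. Let $\Omega^0$ be the part where $b\mid\ord_l\det g$, and let
$\mathbf m(\phi)$ be the mean of a function $\phi$ over $\Omega^0$. Let
$U_j\subset\GL(E_0)$ be the stabilizer of the line $\Z_le$ modulo $l^j$; its index is
$\asymp l^{jm}$. For $\chi\in\Hom(\Z_l^m,\Z_l)$ define $a_r,u_\chi\in G$ by
\[
a_r(ye+u)=l^rye+u,\qquad u_\chi(ye+u)=(y+\chi(u))e+u.
\]
We give $\chi$ the Haar probability measure, and we always take $r$ to be a positive
multiple of $N$.

\no{3.3} \textbf{Lemma.} \emph{Let $1\le j\le r$ and $h'\ge0$. If a function $\phi$ on
$\Omega$ is right invariant under $U_j\times\cK'\cK_{h'}$, then}
\[
\Bigl|\int\phi(u_\chi a_r,1)\,d\chi-\mathbf m(\phi)\Bigr|
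\ll l^{jm/2}p^{h'\nu/2}l^{-r/3}\|\phi\|_2.
\]

\emph{Proof.} We use Margulis's thickening argument. Every element of $U_1$ is a product
$u_\chi u'$ with $u'$ block lower triangular, and $a_r^{-1}u'a_r\in U_j$. So the
integral equals $\langle a_r\phi,\phi'\rangle$, where $\phi'$ is the probability density
of the image of $U_1\times\cK_{h'}$. We have $\|\phi'\|_2\ll p^{h'\nu/2}$.

Let $\Pi$ be the projection onto the $\SL(E)$-invariants. By strong approximation
\cite[Theorem 7.12]{PR}, $\Pi\phi$ is invariant under the elements of $\cK$ of
determinant $1$. It is also invariant under $U_j\times\cK'$. As $\det\cK'=\det\cK$, it is
constant on $\Omega^0$. Hence $\langle a_r\Pi\phi,\phi'\rangle=\mathbf m(\phi)$.

Since $\dim E\ge3$, Oh's theorem \cite[Theorem 1.1]{Oh} applies to unitary
representations without $\SL(E)$-invariant vectors. It bounds the matrix coefficient at
$a_r$ of two unit vectors by $O((d_1d_2)^{1/2}l^{-r/3})$, where $d_1,d_2$ are the
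dimensions spanned by their translates under $\GL(E_0)$. For $\phi-\Pi\phi$ and $\phi'$
we have $d_1\ll l^{jm}$ and $d_2\ll1$. This proves Lemma 3.3.

\no{3.4} Put $E_\chi=u_\chi a_rE_0$. There are unique $\gamma_\chi\in\Gamma$ and $i$
with $\gamma_\chi E_\chi=E_i$. The vector $y_\chi=\gamma_\chi(l^re)$ is primitive in
$E_i$.

\textbf{Lemma.} \emph{Let $1\le j\le r+2c_0$. The probability that
$\gamma_\chi E_\chi=E_i$ and that $y_\chi$ generates a given line of $E_i/l^jE_i$ is
$O(l^{-jn})$.}

\emph{Proof.} The event says that $(u_\chi a_r,1)$ lies in the image of one coset
$gU_j\times\cK$. This image has measure $O(l^{-jm})$. For $j\le r/(3n)$, Lemma 3.3 with
$h'=0$ bounds the probability by $O(l^{-jm}+l^{-r/3})$, which suffices.

Let $r/(3n)<j\le r$. The lattices $E_\chi$ are $l^{rm}$ in number and equally likely. We
claim that $E_\chi$ is determined by the vector $\gamma_\chi e_0\in L^{m+1}$. Indeed, if
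$\gamma_\chi e_0=\gamma_{\chi'}e_0$ with the same $i$, then
$\gamma_{\chi'}^{-1}\gamma_\chi$ lies in $H'$ and takes $E_\chi$ to $E_{\chi'}$. It
preserves their common projection $\Z_l^m$, hence preserves $E_0$, hence is trivial.

The vectors $\gamma_\chi e_0$ are bounded at the archimedean places, since the Hermitian
form is definite. Away from $\lambda$ they lie in a fixed $O_L$-lattice $\mathfrak L$. At
$\bar\lambda$ this is because $e_0$ pairs integrally with $E_\chi\subset E_0$. We may
take $\mathfrak L_\lambda=E_i$. At $\lambda$ the vectors lie in
$l^{-r}(\Z_ly+l^jE_i)$, where $y$ generates the given line. So they belong to a lattice
which contains $\mathfrak L$ with index $l^{r(m+1)-jm}$. Each coset of $\mathfrak L$
contains $O(1)$ of them. The probability is therefore $O(l^{r-jm})$, and
$r-jm\le-jn$ because $m=4n$.

For $j>r$ use the bound for $j=r$. This proves Lemma 3.4.

\no{3.5} Let $P,P'$ be an $s$-pair. Put $P_0=P\cap W'$ and $Q=T'/P_0$. Let $\mathcal L$
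be the set of lattices $\Lambda\subset T'\oplus E$ with $\Lambda\cap W'=P_0$. Such a
lattice is the same as a pair $(E',\psi)$, where $E'$ is its projection to $E$ and
$\psi\in\Hom(E',Q)$. The finite set
\[
\mathcal Y=\Gamma\backslash(\mathcal L\times\cK/\cK_h)
\]
carries a right action of $\cK$. Let $\mu_P$ be the distribution of
$[\Lambda_\Psi,\kappa']$, for $\Psi\in X(P)$ and $\kappa'\in\cK'$ uniform. Define
$\mu_{P'}$ in the same way.

\textbf{Lemma.} \emph{For large $s$ there is a $\cK$-invariant probability measure $\mu$
on $\mathcal Y$ with $\|\mu_P-\mu\|_1\le s^{-2}$ and $\|\mu_{P'}-\mu\|_1\le s^{-2}$.}

\emph{Proof.} Write $P=\Z_l(l^re+y')+P_0$ with $y'\in T'$. Lift $\Psi$ to a random
homomorphism into $T=\Z_le\oplus T'$, with first component $\chi$. Then
$\Lambda_\Psi=(E_\chi,\psi)$. Given $\chi$, the map $\psi$ is uniform subject to
$\psi(l^re)=y'$. Put $j_0=\lfloor\sqrt s\rfloor$; by (3.1.2), $y'\in l^{j_0}T'$. Let
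$\mu_P^\flat$ be obtained from $\mu_P$ by averaging $\psi$ over the cosets of
$\Hom(E',l^{j_0}Q)$.

First we compare $\mu_P$ with $\mu_P^\flat$. An element of $\mathcal Y$ is uniquely a
pair $(\omega,\psi)$, with $\omega=(E_i,\kappa\cK_h)$ and $\psi\in\Hom(E_i,Q)$. There are
$O(p^{h\nu})$ values of $\omega$. Let $\mu_\omega$ and $\mu_\omega^\flat$ be the
restrictions of the two measures to the fibre over $\omega$. The character group of this
fibre is $E_i\otimes\widehat Q$. For a character $\zeta$,
\[
|\widehat\mu_\omega(\zeta)|\le q(\omega,\zeta),
\]
where $q(\omega,\zeta)$ is the probability that $\omega$ occurs and
$\zeta\in y_\chi\otimes\widehat Q$. If $\zeta$ has order $l^j$, the last condition
determines the line of $y_\chi$ modulo $l^j$. So $q(\omega,\zeta)\ll l^{-jn}$ by 3.4.
Also $Q$ has $n-1$ generators, so the sum of $q(\omega,\zeta)$ over all $\omega$ and all
$\zeta$ of order $l^j$ is at most $l^{j(n-1)}$. Averaging removes exactly the characters
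of order greater than $l^{j_0}$. By Plancherel's formula and Cauchy--Schwarz,
\[
\sum_\omega\|\mu_\omega-\mu_\omega^\flat\|_1^2\ll\sum_{j>j_0}l^{-j},\qquad
\|\mu_P-\mu_P^\flat\|_1\ll(p^{h\nu}l^{-j_0})^{1/2}.\tag{3.5.1}
\]

Next let $\phi_0$ be a function on $\mathcal Y$ with $|\phi_0|\le1$. Let $\phi(g,\kappa)$
be the mean of $\phi_0([(gE_0,\psi),\kappa\kappa'])$ over $\kappa'\in\cK'$ and over all
$\psi$ with $\psi(ge)\in l^{j_0}Q$. This is a function on $\Omega$, right invariant under
$U_{j_0}\times\cK'\cK_h$, and
\[
\mu_P^\flat(\phi_0)=\int\phi(u_\chi a_r,1)\,d\chi.
\]
Define $\mu(\phi_0)=\mathbf m(\phi)$. This is a $\cK$-invariant probability measure
which depends only on $P_0$ and $s$, so it is the same for $P'$. Lemma 3.3 gives
\[
\|\mu_P^\flat-\mu\|_1\ll l^{j_0m/2}p^{h\nu/2}l^{-r/3}.\tag{3.5.2}
\]
Since $p^h\ll s^8$ and $r\ge Ns-c_0$, both (3.5.1) and (3.5.2) are $o(s^{-2})$. This
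proves Lemma 3.5.

\no{3.6} Let $\mathcal A\subset\mathcal Y$ be the image of $\mathcal G\times\cK'$. Then
$\mu(\mathcal A)\ge\rho-s^{-2}$. For $y\in\mathcal Y$ let $a(y)$ be the proportion of
$\kappa\in\cK/\cK_h$ with $y\kappa\in\mathcal A$. By invariance,
$\int a\,d\mu=\mu(\mathcal A)$. So the $\cK$-invariant set $\{a\ge s^{-2}\}$ has
$\mu$-measure at least $\rho-2s^{-2}$, and $\mu_{P'}$-measure at least $\rho-3s^{-2}$.

Now $[\Lambda_{\Psi'},\kappa]\in\mathcal A$ means that
$\gamma\Lambda_\Psi=\Lambda_{\Psi'}$ for some $\Psi\in\mathcal G$ and some
$\gamma\in\Gamma$ such that $\gamma\cK'$ meets $\kappa\cK_h$. Thus
$a([\Lambda_{\Psi'},1])\ge s^{-2}$ exactly when $\Psi'$ is rich. This proves
Proposition 3.2.

\section*{\S4. The auxiliary polynomial}

\no{4.1} We need a $p$-adic Schwarz lemma of the kind introduced by Serre \cite{Se}, for
zeros which fill only a proportion of the residue classes.

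\textbf{Lemma.} \emph{Let $g\in R\langle z_1,\dots,z_\nu\rangle$. Suppose that a
proportion at least $\eta$ of the classes of $p\Z_p^\nu$ modulo $p^{h+1}$ contain a zero
of $g$ of multiplicity at least $t$. Then $\ord_pg(0)\gg\eta tp^h$, with a constant
depending only on $p$ and $\nu$.}

\emph{Proof.} Assume $g\ne0$. For positive integers $\mathbf j=(j_1,\dots,j_\nu)$, let
$w(\mathbf j)$ be the mean over $a\in p\Z_p^\nu$ of the Gauss valuation of $g$ on the
polydisc $|z_i-a_i|\le p^{-j_i}$. It is nondecreasing in each $j_i$. We claim that raising
$j_i$ by one increases it by at most $p^{1-j_i}w(\mathbf j)$.

Fix the polydisc in the other variables. Regard $g$ as a series in $z_i$ over the
complete field defined by the Gauss norm of that polydisc. Let $q$ be its number of zeros
in $|z_i|\le p^{-1}$. As $g$ is bounded by $1$ on the unit disc, its valuation on
$|z_i|\le p^{-1}$, and on every smaller disc, is at least $q$. Dividing the radius of a
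disc by $p$ raises the valuation by at most the number of zeros in that disc. Our
$p^{j_i-1}$ discs are disjoint, so the mean increase is at most $p^{1-j_i}q$. The claim
follows.

Write $w_j=w(j,\dots,j)$. The product $\prod_j(1+p^{1-j})^\nu$ converges, so
$w_j\ll w_1$, and then $w_{h+2}-w_{h+1}\ll p^{-h}w_1$. Around a zero of multiplicity at
least $t$, dividing all radii by $p$ raises the valuation by at least $t$. So
$w_{h+2}-w_{h+1}\ge\eta tp^{-\nu}$. Finally $\ord_pg(0)\ge w_1$. This proves Lemma 4.1.

\no{4.2} Put $\Lambda_*=P_{0,0}\oplus\Z_l^m$. Let $S^0$ be the component of $S$
containing $x(\Lambda_*)$. Take a large integer $s_0$.

The set $X(P_{s_0,0})$ has $\exp O(s_0)$ elements. The corresponding points have height
$O(s_0)$ by (2.4.1), and they are defined over one field of degree $\exp O(s_0)$. By
(2.2.1), vanishing to order $2D$ along $\cF$ at all of them amounts to
$D^{d-1}\exp O(s_0)$ linear equations on a form of degree $D$. By the estimates of 2.2,
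these equations have height $O(D(s_0+\log D))$. There are $\gg D^d$ monomials of degree
$D$ which are linearly independent on $S^0$.

Take $D=\lceil\exp(c_1s_0)\rceil$, where $c_1$ is a sufficiently large constant
independent of $s_0$. Siegel's lemma \cite[Theorem 2.9.19]{BG} gives a form $F$ of degree
$D$ over $\Z$, \emph{not identically zero on $S^0$}, which satisfies these equations and
has
\[
\log\|F\|\ll Ds_0.\tag{4.2.1}
\]
Let $\rho(P,t)$ be the density of those $\Psi\in X(P)$ for which $F$ vanishes to order
$t$ along $\cF$ at $x(\Lambda_\Psi)$. Then $\rho(P_{s_0,0},2D)=1$. Since $F$ and $\cF$
are defined over $k$, we have $\rho(gP,t)=\rho(P,t)$ for $g\in\Gal(\Qb/k)$.

\no{4.3} \textbf{Lemma.} \emph{Suppose that $s_0$ is large enough. Let $P,P'$ be an
$s$-pair with $s\ge s_0$, and let $D\le t\le2D$. Then}
\[
\rho(P',t-Ds^{-2})\ge\rho(P,t)-4s^{-2}.
\]

\emph{Proof.} Apply Proposition 3.2 to the set $\mathcal G$ counted by $\rho(P,t)$. Let
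$\Psi'$ be rich, and take a chart containing the reduction of $x(\Lambda_{\Psi'})$. Let
$\theta$ be as in 2.6, and let $\partial$ be a word of length less than $t-Ds^{-2}$.

The function $\partial F$ vanishes to order $Ds^{-2}$ along $\cF$ at $x(\Lambda_\Psi)$
for every $\Psi\in\mathcal G$. By parts 2) and 3) of 2.6, the series
$\partial F\circ\theta\in R\langle z\rangle$ has a zero of multiplicity at least
$Ds^{-2}$ in a proportion at least $s^{-2}$ of the classes modulo $p^{h+1}$. Lemma 4.1
gives
\[
\ord_p\partial F(x(\Lambda_{\Psi'}))\gg Ds^{-4}p^h\ge Ds^4.\tag{4.3.1}
\]

Let $\mathcal U\subset\Gal(\Qb/k)$ be the subgroup acting trivially on $T/l^{2c_0}T$. It
has index $O(1)$ and permutes $X(P')$. Consider those $\Psi'$ for which $g\Psi'$ is rich
for a proportion at least $s^{-2}$ of $g\in\mathcal U$. By averaging over $\mathcal U$,
they have density at least $\rho(P,t)-4s^{-2}$.

Fix such a $\Psi'$ and put $x=x(\Lambda_{\Psi'})$. There is one chart such that, for a
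proportion $\gg s^{-2}$ of $g\in\Gal(\Qb/k)$, the element $g\Psi'$ is rich and $gx$
reduces into this chart. Take a word $\partial$ as above in this chart, and put
$\beta=\partial F(x)$. By (4.3.1), a proportion $\gg s^{-2}$ of the conjugates of
$\beta$ in $\Qb_p$ have valuation $\gg Ds^4$. If $\beta\ne0$, then
\[
\mathrm h(\beta)=\mathrm h(\beta^{-1})\gg Ds^2.
\]
But (2.2.2), (2.4.1) and (4.2.1) give $\mathrm h(\beta)\ll Ds$. The constants do not
depend on $s_0$. So $\beta=0$ once $s_0$ is large. This proves Lemma 4.3.

\no{4.4} Apply 4.3 successively to the pairs $g_iP_{s,i-1}$, $g_iP_{s,i}$, for
$i=1,\dots,n$ and $s=s_0,s_0+1,\dots$. We may assume that
$4n\sum_{s\ge s_0}s^{-2}<1/2$. The total loss of order is then less than $D$, and we
obtain
\[
\rho(P_{s,0},D)\ge1/2\qquad\text{for all }s\ge s_0.\tag{4.4.1}
\]
In particular $F$ vanishes at $x(\Lambda_\Psi)$ for at least half of the elements
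$\Psi\in X(P_{s,0})$.

\no{4.5} It remains to see that (4.4.1) is impossible. Embed $\Qb$ in $\mathbb C$. Let
$\mathbf G$ be the special unitary group of the polarized $L$-space
$H_1(B(\mathbb C),\Q)$, and put $G_\infty=\mathbf G(L^+\otimes\mathbb R)$. This group is
connected. It is not compact, because $\Fil(B)_\sigma$ and $\Lie(B)_\sigma$ are nonzero.
At the prime below $\lambda$ the group $\mathbf G$ is $G_l=\SL(W\oplus\Q_l^m)$.

Move the complex structure by $G_\infty$ and the lattice $\Lambda_*$ by $G_l$. This
defines a continuous map
\[
\Omega_*=\Gamma_*\backslash(G_\infty\times G_l)\to S(\mathbb C),
\]
where $\Gamma_*$ is a congruence lattice. By strong approximation, $\Gamma_*$ is dense in
each of the two factors. Consequently the image is $S^0(\mathbb C)$, and $G_l$ acts
ergodically on $\Omega_*$. By the Howe--Moore theorem \cite{HM} this action is mixing.

Let $a$ act as $l^N$ on $W$ and as $1$ on $\Q_l^m$. Put $a_*=l^{-nN/(n+m)}a\in G_l$. For
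$\widetilde\Psi\in\Hom(\Z_l^m,T)$ put
$u_{\widetilde\Psi}(y,u)=(y+\widetilde\Psi u,u)$. If $\Psi$ is its class in
$X(P_{s,0})$, then $\Lambda_\Psi=u_{\widetilde\Psi}a^s\Lambda_*$. By (3.1.1), the point
$x(\Lambda_\Psi)$ is the image of $(1,u_{\widetilde\Psi}a_*^s)$.

The elements $u_{\widetilde\Psi}$ fill a compact open subgroup of the horospherical
group expanded by $g\mapsto a_*^{-1}ga_*$. Thicken it, as in 3.3, by small neighbourhoods
of $1$ in $G_\infty$ and in the opposite parabolic subgroup; these are not expanded.
Mixing then shows that the points $(1,u_{\widetilde\Psi}a_*^s)$ become equidistributed in
$\Omega_*$ as $s\to\infty$.

Since $F$ is not identically zero on $S^0$, the preimage of $\{F=0\}$ in $\Omega_*$ is
closed and has measure zero. So the density of those $\Psi\in X(P_{s,0})$ with
$F(x(\Lambda_\Psi))=0$ tends to $0$. This contradicts (4.4.1). Hence
$\Lie(A)_\sigma=0$, which proves Theorem 1.2, and with it Theorem 0.5.

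\begin{thebibliography}{99}
\bibitem{BO} P. Berthelot, A. Ogus, \emph{$F$-isocrystals and de Rham cohomology. I},
Invent. Math. 72 (1983), 159--199.
\bibitem{BG} E. Bombieri, W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge
Univ. Press, 2006.
\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.
\bibitem{Fo} J.-M. Fontaine, \emph{Sur certains types de repr\'esentations $p$-adiques du
groupe de Galois d'un corps local; construction d'un anneau de Barsotti--Tate}, Ann. of
Math. 115 (1982), 529--577.
\bibitem{GV} E. Ghate, V. Vatsal, \emph{On the local behaviour of ordinary
$\Lambda$-adic representations}, Ann. Inst. Fourier 54 (2004), 2143--2162.
\bibitem{Hi} H. Hida, \emph{Local indecomposability of Tate modules of non-CM abelian
varieties with real multiplication}, J. Amer. Math. Soc. 26 (2013), 853--877.
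\bibitem{HM} R. Howe, C. Moore, \emph{Asymptotic properties of unitary representations},
J. Funct. Anal. 32 (1979), 72--96.
\bibitem{IMZ} A. Iovita, J. S. Morrow, A. Zaharescu, \emph{On $p$-adic uniformization of
abelian varieties with good reduction}, with an appendix by Y. H. J. Lam and A. Petrov,
arXiv:2107.09165.
\bibitem{Ko} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields},
J. Amer. Math. Soc. 5 (1992), 373--444.
\bibitem{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups: with
applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.
\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary
representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002),
133--192.
\bibitem{Pi} R. Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and
the Mumford--Tate conjecture}, J. reine angew. Math. 495 (1998), 187--237.
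\bibitem{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory},
Academic Press, 1994.
\bibitem{Se} J.-P. Serre, \emph{D\'ependance d'exponentielles $p$-adiques}, S\'eminaire
Delange--Pisot--Poitou 7 (1965/66), exp. 15.
\bibitem{Tk} S. G. Tankeev, \emph{On weights of $l$-adic representation}, arXiv
preprint, 1997.
\bibitem{Ta} J. Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un
corps fini (d'apr\`es T. Honda)}, S\'eminaire Bourbaki 1968/69, exp. 352.
\bibitem{Zh} B. Zhao, \emph{Local indecomposability of Hilbert modular Galois
representations}, Ann. Inst. Fourier 64 (2014), 1521--1560; arXiv:1204.4007.
\end{thebibliography}
\end{document}
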